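\documentclass[10pt,prb,aps,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Phase boundary and arbitrarily many re-entrant transitions\\ in amorphous quantum spin Hall insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent simulations of the Bernevig--Hughes--Zhang model found that random site displacements can destroy the quantum spin Hall phase and then restore it. We derive the phase boundary of this model, with rigorous error bounds, in two limits. For weak displacements and a large hopping cut-off $R$, we prove that the re-entrant sequence occurs. For long-range hopping and displacements of any fixed strength, we show that the critical mass is given by Hardy's series for the Gauss circle problem, damped by Debye--Waller factors. It follows that the number of transitions has no upper bound: for every $n$ and every $R$ outside a set of density zero, there is an interval of masses for which the $\mathbb{Z}_2$ invariant changes at least $n$ times as the disorder grows. The results hold for large periodic samples at zero Fermi energy, and for the infinite system at all nearby Fermi energies outside a set of exponentially small measure.
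\end{abstract}
\maketitle

\section{Introduction}

Disorder can create a topological phase as well as destroy one. A random potential can make a trivial Bernevig--Hughes--Zhang (BHZ) insulator \cite{bhz} topological \cite{li}, an effect explained by the Born renormalization of the mass \cite{groth}. Topological phases also exist on random point sets \cite{agarwala,mitchell}, and they can be induced by displacing the atoms of a crystal \cite{wang}. Roy and Lu \cite{roy} followed such an amorphization numerically in a BHZ model with a hopping cut-off $R$. Besides single transitions between the non-trivial (N) and trivial (T) phases, they found a re-entrant sequence N$\to$T$\to$N at certain values of $R$. Their work leaves open the equation of the phase boundary, the fate of re-entrance in an infinite system, and the number of transitions that can occur.

Structure-driven transitions in related models have been interpreted through perturbation theory with broadened Bragg peaks \cite{regis} and through averaged self-energies \cite{syrota,ding}. These treatments are approximate or numerical. In one dimension, multiple re-entrant windows have been derived for chains with multivalued bond disorder \cite{ji}. The closest rigorous work we know is that of Bal \cite{bal}. It shows that the Born approximation gives the correct interface index for a class of continuum operators with random potentials, including the BHZ model, even when rare regions fill the gap.

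In this work, we determine the critical mass of the displaced lattice in two limits and bound the error. The first limit gives a proof of N$\to$T$\to$N for the Hamiltonian and displacement law of Ref.~\cite{roy} at large cut-off. The second gives arbitrarily many transitions, for a typical cut-off and with no tuning of the displacement law. To our knowledge, this behaviour and its relation to the circle problem have not been reported before.

Section~\ref{sec:model} defines the model and the two limits. Section~\ref{sec:phase} states the main theorem and derives the phase diagrams from it. Section~\ref{sec:gap} proves the theorem for finite samples, and Sec.~\ref{sec:conc} discusses its scope. The appendices treat the infinite system and two auxiliary estimates.

\section{The model}
\label{sec:model}

The two spin blocks of the BHZ Hamiltonian are related by time reversal, so we consider only the spin-up block. Site $x\in\Z^2$ sits at $x+u_x$ and carries two orbitals, on which the Pauli matrices $\tau$ act. The matrix elements are
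\begin{equation}
H_{xx}=m\tau_z,\qquad H_{xy}=T(x-y+u_x-u_y),\qquad
T(r)=-F(r)\,(t\tau_z+i\lambda\,\hat r\cdot\tau),
\end{equation}
where $t,\lambda>0$, $F(r)=f(r)\mathbf 1(|r|\le R)$ and $f(r)=e^{1-|r|/\xi}$. The model of Ref.~\cite{roy} has $\xi=1$ and $m=M+4t$, and it was simulated at $\lambda=0.8t$.

The displacements are $u_x=\sigma U_x$. The $U_x$ are independent copies of a vector $U$ with a rotation-invariant density, such that
\begin{equation}
\E|U|^2=1,\qquad \Prob(|U|>s)\le 2e^{-cs^2},\qquad
|\varphi(k)|\le Ck^{-1/2},\quad\text{where }\varphi(|k|)=\E e^{ik\cdot U}.
\end{equation}
A Gaussian radius with a uniform direction, as in Ref.~\cite{roy}, satisfies these conditions. So do a two-dimensional Gaussian and the uniform law on a disc. We write $w$ for the difference of two independent displacements.

We study two regimes, each with a small parameter $\eps$.
\begin{itemize}
\item[I.] \emph{Weak disorder.} Here $\xi=1$ and $\eps=\sigma+e^{-R/2}$. The value $R=\infty$ is allowed.
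\item[II.] \emph{Long-range hopping.} Here $\xi=R/\rho$, $\sigma\le\sigma_{\max}$ and $\eps=1/R$, with $\rho,\sigma_{\max}>0$ arbitrary but fixed.
\end{itemize}
After rescaling lengths by $\xi$, regime II is the hopping law of Ref.~\cite{roy} with cut-off $\rho$, placed on a dense lattice.

The positive constants $c,C$ may change from line to line. They depend only on $t,\lambda,\rho,\sigma_{\max}$ and the law of $U$. The symbol $\tO$ hides powers of $\log(1/\eps)$, and $O(\eps^\infty)$ means smaller than every power of $\eps$.

\section{Bulk topological invariant and phase diagram}
\label{sec:phase}

Let $P=\mathbf 1(H\le E)$ be the Fermi projector. Up to a sign convention, the mean of the local marker used in Ref.~\cite{roy} is the spin Chern number
\begin{equation}
\mathcal C=2\pi i\,\E\tr\big(P[[\hat x,P],[\hat y,P]]\big)_{00},
\label{eq:chern}
\end{equation}
where $\hat x,\hat y$ are the lattice coordinates. For an ergodic covariant family of projectors with $\sum_x|x|^2\E\|P_{x0}\|^2<\infty$, $\mathcal C$ is an integer \cite{bes}. The $\Z_2$ invariant is $(-1)^{\mathcal C}$.

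We begin with the averaged Hamiltonian $\bar H=\E H$. It is translation invariant, and $\bar H(k=0)=(m-\bar m)\tau_z$ with
\begin{equation}
\bar m=t\sum_{z\ne0}\bar F(z),\qquad \bar F(z)=\E F(z+w).
\label{eq:mbar}
\end{equation}

\begin{lemma}
\label{lem:clean}
Write $\bar H(k)-\bar H(0)+\mu\tau_z=d(k)\cdot\tau$ for $k\in[-\pi,\pi]^2$. If $\eps\ge0$ is small and $|\mu|\le c\xi^2$, then
\[
|d(k)|\ge c\big(|\mu|+\xi^2\min(1,\xi|k|)\big).
\]
The lower band has $\mathcal C=0$ for $\mu>0$ and $|\mathcal C|=1$ for $\mu<0$.
\end{lemma}

\begin{proof}
We have $0\le\bar F(z)\le Ce^{-|z|/\xi}$. Also $\bar F\ge c$ for $0<|z|_\infty\le n$, where $n=1$ in regime I and $n=\lfloor R/2\rfloor$ in regime II. Hence $d_z-\mu=t\sum\bar F(z)(1-\cos k\cdot z)$ lies between two positive multiples of $\xi^2\min(1,\xi^2|k|^2)$.

The in-plane part is $d_\perp=-\lambda\sum\mathbf F(z)\sin k\cdot z$, with $\mathbf F(z)=\E[F(z+w)\widehat{z+w}]$. By square symmetry, $d_\perp=-\lambda vk+O(\xi^5|k|^3)$ with $v=\frac12\sum z\cdot\mathbf F(z)$. Since $|\widehat{z+w}-\hat z|\le2|w|/|z|$, we get $v\ge c\xi^3-C\sigma\xi^2$, and $\sigma/\xi$ is small in both regimes.

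Fix a small $k_0$. For $|k|\le k_0/\xi$ we have $|d_\perp|\ge c\xi^3|k|$ and $|d_z-\mu|\le C|d_\perp|$. For larger $|k|$ we have $d_z\ge c\xi^2$. This proves the bound. Up to sign, $\mathcal C$ is the degree of $d/|d|$. The south pole has no preimage if $\mu>0$. If $\mu<0$, its only preimage is $k=0$, which is nondegenerate.
\end{proof}

In regime I the fluctuations about $\bar H$ add a Born term. With $f(z)=e^{1-|z|}$ and sums over $z\in\Z^2\setminus\{0\}$, define
\begin{equation}
\alpha_a=\sum\partial_af(z)\sin k\cdot z,\quad
\beta_{ab}=\sum\partial_a\partial_bf(z)(1-\cos k\cdot z),\quad
\gamma=\sum f(z)(1-\cos k\cdot z),
\end{equation}
\begin{equation}
b=\frac t2\int\frac{d^2k}{(2\pi)^2}\,
\frac{t^2\gamma|\alpha|^2-2\lambda^2\alpha\cdot\beta\alpha-\lambda^2\gamma\tr\beta^2}{t^2\gamma^2+\lambda^2|\alpha|^2}.
\label{eq:b}
\end{equation}
The critical mass $m_c$ and our error bound $g_0$ are
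\begin{equation}
\text{I:}\quad m_c=\bar m+b\sigma^2,\quad g_0=\eps^{9/4};\qquad\qquad
\text{II:}\quad m_c=\bar m,\quad g_0=\log^5R.
\label{eq:mc}
\end{equation}

\begin{theorem}
\label{thm:main}
There is $c>0$ such that the following holds for small $\eps$, whenever $g=|m-m_c|$ satisfies $g_0\le g\le c\xi^2$.
\begin{enumerate}
\item[(a)] Take a periodic $N\times N$ sample, with $N$ odd and $\eps^{-10}\le N\le\eps^{-p}$ for any fixed $p$. With probability $1-O(\eps^\infty)$, $H$ is joined to the crystal of Lemma~\ref{lem:clean} with $\mu=m-m_c$ by a path of Hamiltonians with no eigenvalue in $(-2cg,2cg)$. The path is given in Eq.~\eqref{eq:path}.
\item[(b)] For the infinite system there is a deterministic set $X$, of Lebesgue measure at most $e^{-1/\eps}$, with the following property. For every $E\in[-cg,cg]\setminus X$ we have $\E\|P_{x0}\|\le C_\eps|x|^{-20}$, and
\[
\mathcal C=0\ \text{ if }m>m_c,\qquad |\mathcal C|=1\ \text{ if }m<m_c .
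\]
\item[(c)] If independent on-site potentials, uniform on $[-e^{-1/\eps},e^{-1/\eps}]$, are added, then (b) holds with $X$ empty.
\end{enumerate}
\end{theorem}

When these conclusions hold, we call the system T if $m>m_c$ and N if $m<m_c$. The set $X$ depends on the parameters. Below we compare only finitely many values of $\sigma$, so a common Fermi energy can be used for all of them.

\subsection{Weak disorder}

Let $m_0=t\sum_{0<|z|\le R}f(z)$ be the critical mass of the perfect lattice, and put
\begin{equation}
\kappa=b+\frac t2A_1,\qquad A_1=\sum_{z\ne0}\nabla^2f(z)=\sum_{z\ne0}f(z)\Big(1-\frac1{|z|}\Big).
\end{equation}
Appendix~\ref{app:sign} shows that $\kappa>0$ for $0<\lambda\le0.8t$, and that $\kappa<0$ for large $\lambda/t$. Let $r_2(\nu)$ be the number of $z\in\Z^2$ with $|z|^2=\nu$.

\begin{theorem}
\label{thm:weak}
Let $\xi=1$.
\begin{enumerate}
\item[(i)] For $R=\infty$, $m_c=m_0+\kappa\sigma^2+\tO(\sigma^3)$. Near the clean transition, weak disorder therefore drives T$\to$N if $\lambda\le0.8t$, and N$\to$T if $\lambda/t$ is large.
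\item[(ii)] Let $\lambda\le0.8t$, let $R_0$ be any sufficiently large distance between lattice points, and let $R_0<R\le R_0+e^{-R_0}$. Put $\Delta=\frac t2r_2(R_0^2)e^{1-R_0}$. If $\Delta/4\le m_0-m\le3\Delta/4$, then the system is N, T and N, in this order, at
\[
\sigma=0,\qquad \sigma=e^{-2R_0/3},\qquad \sigma=\sqrt{2\Delta/\kappa}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Up to errors $O(\eps^\infty)$ we may assume $|w|\le2\sigma\log(1/\eps)$. The covariance matrix of $w$ is $\sigma^2$ times the identity. Taylor expansion of Eq.~\eqref{eq:mbar} and Theorem~\ref{thm:main} give (i).

For (ii), note that $ce^{-R_0}\le\Delta\le CR_0e^{-R_0}$. All other lattice distances differ from $R_0$ by at least $1/(2R_0+1)$. For $\sigma\le e^{-R_0/3}$, only bonds of original length $R_0$ can therefore cross the cut-off. Replacing $f(z+w)$ by $f(z)$ for all $|z|\ge R_0$ costs $\tO(\eps^3)$. Thus
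\begin{equation}
m_c=m_0+\kappa\sigma^2-2\Delta\,\Prob(|z_0+w|>R)+\tO(\eps^3),\qquad |z_0|=R_0.
\label{eq:shell}
\end{equation}
The probability is zero at $\sigma=0$. At the other two values we have $R-R_0\ll\sigma\ll1$, so it is $\frac12+o(1)$. The three values of $m_c-m_0$ are then $0$, $-\Delta+o(\Delta)$ and $\Delta+o(\Delta)$. In each case $\eps^2\le C\Delta$, so $g_0=o(\Delta)$ and Theorem~\ref{thm:main} applies.
\end{proof}

Equation~\eqref{eq:shell} displays the mechanism. Small displacements remove half of the outermost shell of bonds, which lowers $m_c$. This loss saturates, while the term $\kappa\sigma^2$ keeps growing. Part (i) also shows that the stability found without a cut-off in Ref.~\cite{roy} depends on the spin-orbit coupling.

\subsection{Long-range hopping}

In regime II many shells lie within reach of the cut-off, and it is better to sum in reciprocal space.

\begin{theorem}
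\label{thm:many}
In regime II, for $\sigma>0$,
\begin{align}
m_c&=t\int F(r)\,d^2r+\frac{te^{1-\rho}}{\pi}\sqrt R\;S(\sigma,R)+O(1),\label{eq:hardy}\\
S(\sigma,R)&=\sum_{\nu\ge1}\frac{r_2(\nu)}{\nu^{3/4}}\,\varphi(2\pi\sigma\sqrt\nu)^2\cos\Big(2\pi R\sqrt\nu-\frac{3\pi}4\Big).\label{eq:S}
\end{align}
Fix any $t,\lambda,\rho,\sigma_{\max}>0$ and any integer $n\ge1$. For every $R$ outside a subset of $(0,\infty)$ of density zero, there are $n+1$ disorder strengths in $(0,\sigma_{\max})$ and an interval of masses $m$ for which the phases at these strengths alternate between N and T.
\end{theorem}

With $\varphi=1$, Eq.~\eqref{eq:S} is the leading part of Hardy's series for the error in counting lattice points in a disc \cite{hardy}. Poisson summation for randomly perturbed lattices is also standard \cite{yakir}. The new point is that this series controls the topological phase. It does so because its contribution to $m_c$ has size $\sqrt R$, whereas Theorem~\ref{thm:main} bounds the effect of fluctuations by $\log^5R$.

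\begin{proof}
The function $\E F(\,\cdot+w)$ is continuous and decays rapidly. Its Fourier transform is $\hat F(k)\varphi(\sigma k)^2$. Integration by parts gives
\[
\hat F(k)=2\pi\int_0^Rf(r)J_0(kr)\,r\,dr
=\frac{2\pi Rf(R)}kJ_1(kR)+\frac{2\pi}{\xi k}\int_0^Rf(r)J_1(kr)\,r\,dr .
\]
Using $J_1=-J_0'$ and $|J_0(s)|\le Cs^{-1/2}$, a second integration by parts bounds the last term by $CR^{-1/2}k^{-5/2}$. In the first term we use $J_1(s)=\sqrt{2/(\pi s)}\cos(s-3\pi/4)+O(s^{-3/2})$. The decay of $\varphi$ makes the sum over the reciprocal lattice $2\pi\Z^2$ absolutely convergent. Poisson summation now gives Eq.~\eqref{eq:hardy}, since the term $z=0$ omitted from Eq.~\eqref{eq:mbar} is $O(1)$.

Put $\sigma_i=2^{-i}\sigma_{\max}$. Let $\mathcal R_I$ be the set of $R$ for which there exist a real $s$ and indices $1\le i_0<\dots<i_n\le I$ with
\begin{equation}
(-1)^j\big[S(\sigma_{i_j},R)-s\big]>1/I,\qquad j=0,\dots,n.
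\label{eq:alt}
\end{equation}
Appendix~\ref{app:osc} shows that the lower density of $\mathcal R_I$ tends to one as $I\to\infty$. Fix $I$ and a large $R\in\mathcal R_I$, and take
\[
m=t\int F+\frac{te^{1-\rho}}{\pi}\sqrt R\,s',\qquad |s'-s|<\frac1{2I}.
\]
Along the $\sigma_{i_j}$, the difference $m-m_c$ alternates in sign and has modulus of order $\sqrt R$. Theorem~\ref{thm:main} applies at each of these points. Letting $I\to\infty$ completes the proof.
\end{proof}

Increasing $\sigma$ switches off the Bragg harmonics in Eq.~\eqref{eq:S}, starting from the highest. Their signs vary irregularly, so $m_c$ moves up and down many times.

\section{Bulk gap of finite samples}
\label{sec:gap}

We now prove Theorem~\ref{thm:main}(a). The fluctuation $V=H-\bar H$ can be much larger in norm than $g$. However, low-energy states vary slowly and average it over many sites.

On the torus, $x-y$ denotes the shortest representative. We condition on $|U_x|\le\log(1/\eps)$ for all $x$. This event has probability $1-O(\eps^\infty)$, and conditioning preserves independence and rotation invariance. The conditioning and the finite size change $\bar H$ and $\E|U|^2$ by $O(\eps^\infty)$. We suppress these errors. Define
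\begin{equation}
H_\theta=\bar H+\theta V-(1-\theta^2)(m_c-\bar m)\tau_z,\qquad0\le\theta\le1.
\label{eq:path}
\end{equation}
Then $H_1=H$, and $H_0$ is the crystal of Lemma~\ref{lem:clean} with $\mu=m-m_c$.

For a real scalar Fourier multiplier $B$, let $\|B\|_2^2$ be the mean of $B(k)^2$ over the allowed momenta.

\begin{lemma}
\label{lem:conc}
Let $W$ be a Hermitian matrix depending on the displacements. Suppose that changing $u_x$ alone changes $W_{yz}$ by at most $\omega(y-x,z-x)$ in norm, and put $D=\sum_{y,z}\omega(y,z)$. Then, with probability $1-O(\eps^\infty)$,
\[
\|B(W-\E W)B\|\le D\,\|B\|\,\|B\|_2\log(1/\eps).
\]
\end{lemma}

\begin{proof}
We use the matrix bounded-difference inequality \cite[Cor.~7.5]{tropp}. It concerns a Hermitian $n\times n$ function $Y$ of independent variables. If every change $\delta Y$ caused by variable $x$ obeys $(\delta Y)^2\le\mathcal A_x$ for a fixed matrix $\mathcal A_x$, then
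\[
\Prob(\|Y-\E Y\|\ge s)\le2n\exp\Big(-s^2\big/8\big\|\textstyle\sum_x\mathcal A_x\big\|\Big).
\]
Each column of $B$ has norm $\|B\|_2$. The triangle and Cauchy--Schwarz inequalities give
\[
\|B\,\delta W B\psi\|^2\le\|B\|_2^2D\sum_{y,z}\omega(y-x,z-x)|(B\psi)(z)|^2=:\langle\psi,\mathcal A_x\psi\rangle .
\]
Here $\sum_x\mathcal A_x=\|B\|_2^2D^2B^2$ and $n=2N^2$, which proves the claim.
\end{proof}

From now on, $B(k)=[g+\xi^2\min(1,\xi|k|)]^{-1/2}$. Then $\|B\|^2=1/g$ and $\|B\|_2\le C/\xi$. By Lemma~\ref{lem:clean}, $\|(BH_0B)^{-1}\|\le C$. It is enough to find matrices $Q_\theta=1+o(1)$ such that, uniformly in $\theta$,
\begin{equation}
\|B(Q_\theta^\dagger H_\theta Q_\theta-H_0)B\|=o(1).
\label{eq:goal}
\end{equation}
Indeed, $H_\theta^{-1}=Q_\theta B(BQ_\theta^\dagger H_\theta Q_\theta B)^{-1}BQ_\theta^\dagger$ then has norm at most $C/g$.

\emph{Regime II.} Take $Q_\theta=1$. We have $|w|\le C\log R$. There are $O(R\log R)$ lattice vectors $z$ within $O(\log R)$ of the origin or of the circle $|z|=R$. For these, $T(z+w)$ varies by $O(1)$. For the other $z$ inside the circle it varies by at most $C(\xi^{-1}+|z|^{-1})\log R$, and outside it vanishes. Hence $D=O(R\log R)$ for $W=V$. Lemma~\ref{lem:conc} gives $\|BVB\|\le Cg^{-1/2}\log^2R=o(1)$, which is Eq.~\eqref{eq:goal}.

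\emph{Regime I.} Let $T_\infty=-tf\tau_z+i\lambda\nabla f\cdot\tau$ be the hopping without a cut-off. Since $Re^{-R}=\tO(\eps^2)$,
\[
T(z+w)=T_\infty(z)+w\cdot\nabla T_\infty(z)+e(z,w),\qquad\sum_{z\ne0}\sup_w\|e(z,w)\|=\tO(\eps^2).
\]
Split $V=V_1+V_2$, with $(V_1)_{xy}=(u_x-u_y)\cdot\nabla T_\infty(x-y)$. Both parts have mean zero. The norm and the constant $D$ are $\tO(\eps)$ for $V_1$ and $\tO(\eps^2)$ for $V_2$.

The critical crystal without a cut-off is $H_c(k)=d_c\cdot\tau$, where $d_c=(\lambda\alpha_1,\lambda\alpha_2,t\gamma)$. It satisfies $|d_c|\ge c|k|$ and $\|H_0-H_c\|\le g+\tO(\eps^2)$. Put $q=\eps^{1/3}$. Let $\chi$ be a fixed smooth function of $|k|/q$, with values in $[0,1]$, that equals one for $|k|\le q$ and zero for $|k|\ge2q$. In the spirit of a Schrieffer--Wolff transformation, set
\[
\bar\chi=1-\chi,\quad K=\bar\chi H_c^{-1},\quad K'=(1+\chi)K,\quad Q_\theta=1-\theta KV_1,\quad W=V_1K'V_1 .
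\]
We have $\|KV_1\|=\tO(\eps/q)$. Write $H_\theta=H_c+\theta V_1+Z$, where $\|Z\|\le g+\tO(\eps^2)$. Multiplying out and using $KH_c=\bar\chi$ gives
\begin{equation}
Q_\theta^\dagger H_\theta Q_\theta-H_0=\theta\big(\chi V_1\chi-\bar\chi V_1\bar\chi+V_2\big)-\theta^2\big(W-b\sigma^2\tau_z\big)+\mathcal E,
\label{eq:expand}
\end{equation}
where $\mathcal E=\theta^3V_1KV_1KV_1+Q_\theta^\dagger ZQ_\theta-Z$ has norm $\tO(\eps^3/q^2+g\eps/q)$.

The $j$th derivatives of $K'(k)$ are $O((q+|k|)^{-1-j})$. Cauchy--Schwarz and Parseval bound $\sum_x\|K'_{x0}\|$ by a constant times the Sobolev $H^2$ norm of this symbol, which is $O(q^{-2})$. So $W$ has $D=\tO(\eps^2/q^2)$. We also have $\|B\chi\|_2^2\le Cq$ and $\|B\bar\chi\|^2\le1/q$. We apply Lemma~\ref{lem:conc} in the first three lines below and plain norm bounds in the last two. For $g\ge\eps^{9/4}$,
\begin{align*}
\|B\chi V_1\chi B\|&=\tO(\eps q^{1/2}g^{-1/2})=\tO(\eps^{1/24}),\\
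\|BV_2B\|&=\tO(\eps^2g^{-1/2})=\tO(\eps^{7/8}),\\
\|B(W-\E W)B\|&=\tO(\eps^2q^{-2}g^{-1/2})=\tO(\eps^{5/24}),\\
\|B\bar\chi V_1\bar\chi B\|&=\tO(\eps/q)=\tO(\eps^{2/3}),\\
\|B\mathcal EB\|&=\tO(\eps^3q^{-2}g^{-1}+\eps/q)=\tO(\eps^{1/12}).
\end{align*}

It remains to compute $\E W$. Let $\mathcal J_a(k)=\sum_{z\ne0}\partial_aT_\infty(z)e^{-ik\cdot z}$. Since $\E u_x^au_y^b=\frac12\sigma^2\delta_{xy}\delta_{ab}$, the operator $\E W$ has symbol
\[
\E W(k)=\frac{\sigma^2}{2N^2}\sum_{p}\sum_{a=1}^2[\mathcal J_a(k)-\mathcal J_a(p)]^\dagger K'(p)[\mathcal J_a(k)-\mathcal J_a(p)].
\]
The mean of $\|K'(p)\|$ is bounded, so $\E W(k)-\E W(0)=O(\sigma^2|k|)$. At $k=0$ the summand is $O(|p|)$ and has a bounded gradient. Replacing the sum by an integral, and then $K'$ by $H_c^{-1}$, costs $O(\sigma^2(N^{-1}+q^3))=O(\eps^3)$.

Now $\mathcal J_a(0)-\mathcal J_a(p)=-i\,v_a\cdot\tau$, with $v_a=(-\lambda\beta_{a1},-\lambda\beta_{a2},t\alpha_a)$. The integrand is therefore
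\[
\sum_a\frac{[\,2(v_a\cdot d_c)v_a-|v_a|^2d_c\,]\cdot\tau}{|d_c|^2}.
\]
Its $\tau_x$ and $\tau_y$ components are odd in $p$, and its $\tau_z$ component gives Eq.~\eqref{eq:b}. Hence $\E W(k)=b\sigma^2\tau_z+O(\eps^2|k|+\eps^3)$, and
\[
\|B(\E W-b\sigma^2\tau_z)B\|=O(\eps^2+\eps^3/g)=o(1).
\]
All terms in Eq.~\eqref{eq:expand} are now controlled. This proves Eq.~\eqref{eq:goal} and Theorem~\ref{thm:main}(a). Parts (b) and (c) are proved in Appendix~\ref{app:msa}.

\section{Conclusion and outlook}
\label{sec:conc}

We have located the phase boundary of the amorphous BHZ model in two limits. At weak disorder, re-entrance comes from the competition between the loss of the outermost bonds and a smooth shift $\kappa\sigma^2$. With long-range hopping, the boundary follows a damped Hardy series, and a typical cut-off allows arbitrarily many transitions.

The results have three limitations. First, they are asymptotic and we have not tracked the constants, so they do not certify individual simulated points of Ref.~\cite{roy}, such as $R=2.03$ with $\xi=1$. Second, for the infinite system with purely structural disorder, we have not excluded that the particle-hole symmetric energy $E=0$ belongs to $X$. Parts (a) and (c) of Theorem~\ref{thm:main} do cover this energy. Third, we say nothing about the window $|m-m_c|<g_0$. Whether it contains a single critical point, and with which exponents, remains open.

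\appendix

\section{The infinite system}
\label{app:msa}

Rare regions may fill the gap of an infinite sample, so we prove the decay of $P$ directly. We use fixed-energy multiscale analysis \cite{fs,vdk}, followed by a homotopy argument in the manner of Ref.~\cite{rs}. Distances between labels are measured in the maximum norm.

\emph{Setting.} Consider $H_{\theta,h}=H_\theta+h\zeta$, where the on-site potentials $\zeta_x$ are independent and uniform on $[-1,1]$. Put $h_0=e^{-1/\eps}$. We follow the path that first raises $h$ from $0$ to $h_0$ at $\theta=1$, and then lowers $\theta$ from $1$ to $0$ at $h=h_0$. In this appendix $H$ denotes any operator on this path, and all estimates are uniform along it. For $x\ne y$,
\begin{equation}
\|H_{xy}\|\le C\exp\big[-(|x-y|-|u_x|-|u_y|)_+/\xi\big].
\label{eq:kernel}
\end{equation}
Almost surely $|u_x|\le\log|x|$ for large $|x|$. By the Schur test, the commutator of $H$ with a smooth spatial cut-off at scale $L$ then tends to zero in norm. Hence $H$ is essentially self-adjoint on finitely supported vectors.

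Let $L_0=\lceil\eps^{-10}\rceil$, $L_{j+1}=\lceil L_j^{3/2}\rceil$ and $\delta_j=\exp(-L_j^{1/4})$. Let $\Lambda_L(x)$ be the box of radius $L$ about $x$. Write $H_\Lambda$ for the restriction of $H$ to $\Lambda$, and $G_\Lambda=(H_\Lambda-E-i\eta)^{-1}$. A box $\Lambda=\Lambda_{L_j}(x)$ is \emph{resonant} if $H_\Lambda$ has an eigenvalue within $\delta_j$ of $E$. It is \emph{good} if it is not resonant and
\[
\|G_\Lambda(x,y)\|\le e^{-\sqrt{L_j}}\quad\text{for all real }\eta\text{ and all }y\in\Lambda\text{ with }|y-x|\ge L_j/2 .
\]
Otherwise it is \emph{bad}. Taking adjoints gives the same bound for $G_\Lambda(y,x)$. Disjoint boxes are independent.

\emph{Resonances.} Let $\pi_j(E)$ be the probability that $H_{1,0}$, restricted to $\Lambda_{L_j}(0)$, has an eigenvalue within $2\sqrt{\delta_j}$ of $E$. Counting eigenvalues gives $\int\pi_j\,dE\le CL_j^2\sqrt{\delta_j}$. Therefore
\[
X=\bigcup_j\{E:\pi_j(E)>\delta_j^{1/4}\}\quad\text{has measure at most}\quad\sum_jCL_j^2\delta_j^{1/4}\le e^{-1/\eps}.
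\]
If $h<\sqrt{\delta_j}$ and $E\notin X$, a box is resonant with probability at most $\pi_j(E)\le\delta_j^{1/4}$. If $h\ge\sqrt{\delta_j}$, Wegner's estimate \cite{wegner} bounds this probability by $CL_j^2\delta_j/h\le\delta_j^{1/4}$ for every $E$. At $h=h_0$ the second case holds for all $j$, so no energy needs to be excluded.

We now show that, for $|E|\le cg$, a box of radius $L_j$ is good with probability at least $1-L_j^{-30}$.

\emph{Initial scale.} Embed $\Lambda=\Lambda_{L_0}(0)$ in a torus of side $4L_0+1$. On the event of Theorem~\ref{thm:main}(a), $E$ is at distance at least $cg/2$ from the torus spectrum. On the same event, $\sum_y\|H_{xy}\|(e^{a|x-y|}-1)\le Ca\xi^3$ for $0\le a\le1/(2\xi)$. The Combes--Thomas estimate \cite{ct} then shows that the torus resolvent $G^{\rm per}$ decays at rate $cg/\xi^3\ge c\eps^3$, with prefactor $C/g$. We have
\[
G_\Lambda|0\rangle=\mathbf 1_\Lambda G^{\rm per}|0\rangle+G_\Lambda\mathbf 1_\Lambda H\mathbf 1_{\Lambda^c}G^{\rm per}|0\rangle .
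\]
Since $\eps^3L_0\gg\sqrt{L_0}$, the box is good unless it is resonant. The total failure probability is $O(\eps^\infty)\le L_0^{-30}$.

\emph{Induction.} Put $\ell=L_j$, $L=L_{j+1}$, $\Lambda=\Lambda_L(0)$ and $G=G_\Lambda$. Assume that $\Lambda$ is not resonant, that $|u_x|\le\ell/100$ in $\Lambda$, and that $\Lambda$ contains no two disjoint bad boxes of radius $\ell$. These assumptions fail with probability at most
\[
\delta_{j+1}^{1/4}+CL^2e^{-c\ell^2}+CL^4\ell^{-60}\le L^{-30}.
\]
Since $\xi\le C\ell^{1/10}$, Eq.~\eqref{eq:kernel} bounds all hoppings of length at least $\ell/2$ by $e^{-\ell^{4/5}}$. If $\Lambda_\ell(x)\subset\Lambda$ is good and does not contain $y$, the resolvent identity gives
\begin{equation}
\|G(x,y)\|\le e^{-\sqrt\ell/2}\max_{|x'-x|\le2\ell}\|G(x',y)\|+r,\qquad r=e^{-\ell^{4/5}/2}.
\label{eq:step}
\end{equation}
Here $r$ bounds the contribution of the long hoppings. Any shorter hopping that leaves $\Lambda_\ell(x)$ starts at distance at least $\ell/2$ from $x$, and these give the first term.

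The centres of all bad boxes lie within $2\ell$ of each other. So one of the annuli $0.1L\le|x|\le0.2L$ and $0.3L\le|x|\le0.4L$ contains none of them. Let $\Pi$ project onto the box whose boundary runs through the middle of that annulus. Take $|y|\ge L/2$ and $x$ within $\ell$ of this boundary. Iterating Eq.~\eqref{eq:step} $\lfloor L/(50\ell)\rfloor$ times, and using $\|G\|\le e^{L^{1/4}}$ at the end, gives $\|G(x,y)\|\le3r$. Finally, $G(0,y)=(G[H_\Lambda,\Pi]G)(0,y)$. Separating short and long hoppings in the commutator gives
\[
\|G(0,y)\|\le CL^4\big(3r\,e^{L^{1/4}}+e^{2L^{1/4}-\ell^{4/5}}\big)\le e^{-\sqrt L},
\]
because $\sqrt L\approx\ell^{3/4}$. Thus $\Lambda$ is good.

\emph{Decay of the projector.} Let $L=L_j$. With probability at least $1-2L^{-30}$, the box $\Lambda=\Lambda_L(0)$ is good and $|u_x|\le(L+|x|)/100$ for all $x\in\Z^2$. On this event, Eq.~\eqref{eq:kernel} shows that $\psi=\mathbf 1_{\Lambda^c}HG_\Lambda|0\rangle$ has norm at most $e^{-\sqrt L/2}$ for all $\eta$. The full resolvent $G_\eta=(H-E-i\eta)^{-1}$ obeys $G_\eta|0\rangle=G_\Lambda|0\rangle-G_\eta\psi$. Hence
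\begin{equation}
\|G_\eta(y,0)\|\le\frac{e^{-\sqrt L/2}}{|\eta|}\quad(y\notin\Lambda),\qquad
\|\eta G_\eta|0\rangle\|\le|\eta|e^{L^{1/4}}+e^{-\sqrt L/2}.
\label{eq:full}
\end{equation}
Put $\eta_0=e^{-L^{1/3}}$. For real $a$, with the convention $\operatorname{sgn}0=-1$,
\[
\Big|\operatorname{sgn}a-\frac1\pi\int_{\eta_0\le|\eta|\le1/\eta_0}\frac{d\eta}{a-i\eta}\Big|\le\frac{\eta_0}{|a-i\eta_0|}+\eta_0|a| .
\]
We apply this to $1-2P=\operatorname{sgn}(H-E)$ and note that $\|(H-E)|0\rangle\|\le CL^2$. Equation~\eqref{eq:full} then gives $\|P_{y0}\|\le e^{-L^{1/4}}$ for $y\notin\Lambda$. For $L_j<|y|\le L_{j+1}$ it follows that
\[
\E\|P_{y0}\|\le3L_j^{-30}\le C|y|^{-20}.
\]
Letting $\eta\to0$ and then $j\to\infty$ in Eq.~\eqref{eq:full} also shows that $E$ is almost surely not an eigenvalue.

\emph{Value of the invariant.} By the decay just proved, $\mathcal C$ is an integer along the path. The path is continuous in the strong resolvent sense, since finitely supported vectors form a common core. As $E$ is not an eigenvalue, $P$ converges strongly, almost surely, along any convergent sequence of path parameters. Equation~\eqref{eq:chern} is a sum over $x,y\ne0$ of terms bounded by $C|x||y|\,\E(\|P_{0x}\|\|P_{y0}\|)\le C_\eps|x|^{-9}|y|^{-9}$. By dominated convergence $\mathcal C$ is continuous, and hence constant.

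The path ends at $H_0+h_0\zeta$, where the potential can be removed without closing the spectral gap. Lemma~\ref{lem:clean} now gives Theorem~\ref{thm:main}(b). Starting the path at $h=h_0$ gives (c).

\section{Sign of $\kappa$}
\label{app:sign}

Set $t=1$, and let $\langle\cdot\rangle$ be the Brillouin zone average. At $z=r(\cos\phi,\sin\phi)$, the Hessian of $f$ has radial eigenvalue $f$ and tangential eigenvalue $-f/r$. Since $r\ge1$, we have $\|\beta\|\le\gamma$. Moreover $\tr\beta^2=\frac12\beta_0^2+2|\beta_2|^2$, where
\[
\beta_0=\sum f\,(1-1/r)(1-\cos k\cdot z),\qquad
\beta_2=\tfrac12\sum f\,(1+1/r)e^{2i\phi}(1-\cos k\cdot z).
\]
These satisfy $0\le\beta_0\le\gamma$ and $|\beta_2|\le\gamma$. Using also $\gamma^2+\lambda^2|\alpha|^2\ge2\lambda\gamma|\alpha|$, the integrand of Eq.~\eqref{eq:b} is at least
\[
-\frac{(2\lambda^2-1)_+}{2\lambda}|\alpha|-\lambda^2\big(\tfrac12\beta_0+2|\beta_2|\big).
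\]
We have $\langle\beta_0\rangle=A_1$. The constant term of $\beta_2$ vanishes by fourfold symmetry, so Parseval's identity gives
\[
\langle|\alpha|^2\rangle=A_2:=\sum f^2,\qquad 4\langle|\beta_2|^2\rangle=A_3:=\sum f^2(1+1/r)^2 .
\]
For $\lambda\le0.8$ we obtain
\[
2\kappa\ge0.68A_1-0.64\sqrt{A_3}-0.175\sqrt{A_2}.
\]
All terms of $A_1$ are nonnegative. The shells $r^2=2,4,5,8,9,10,13,16,17,18,20,25,26$ give
\[
A_1>.774+.735+1.284+.415+.360+.629+.426+.149+.266+.119+.192+.175+.106>5.6 .
\]
In $A_2$, the points with $|z|_\infty\le3$ contribute less than $7.3$. The rest contribute at most $\sum_{j\ge4}8je^{2-2j}<0.1$. So $A_2<7.4$, and $A_3\le16+(1+2^{-1/2})^2(A_2-4)<26$. Therefore $2\kappa>3.808-3.264-0.477>0$.

Now let $\lambda\to\infty$. The first two terms of the integrand in Eq.~\eqref{eq:b} are together bounded in modulus by $(2+\lambda^{-2})\gamma$. The third decreases monotonically to $-\gamma\tr\beta^2/|\alpha|^2$. At $k=(\pi,\pi)$ the smooth function $\alpha$ vanishes, while $\gamma$ and $\beta_0$ are positive. The limit is not integrable there, so $\kappa\to-\infty$.

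\section{Oscillations of the damped Hardy series}
\label{app:osc}

We use the random-phase description of the circle problem \cite{hb,bcdl}. Write $\nu=j^2l$ with $l$ squarefree, and replace $R\sqrt\nu$ in Eq.~\eqref{eq:S} by $j\vartheta_l$. For $\sigma>0$ the series converges uniformly. It defines a continuous function $S(\sigma)$ on the infinite torus of phases $\vartheta_l\in\mathbb R/\Z$.

The numbers $\sqrt l$ are linearly independent over the rationals \cite{besic}. By the Kronecker--Weyl theorem, the flow $\vartheta_l=R\sqrt l$ is equidistributed. Condition~\eqref{eq:alt} defines an open subset of the torus, so the lower density of $\mathcal R_I$ is at least its Haar measure. These subsets increase with $I$. It therefore suffices to find a random level $S_0$ such that, for independent uniform phases, $S(\sigma_i)-S_0$ almost surely takes both signs infinitely often.

We use the divisor bound $r_2(\nu)\le C\nu^{0.01}$. Let $S_0$ be the series with $\varphi=1$, which converges in $L^2$. Then $S_0-S(\sigma)=Y(\sigma)=\sum_lY_l(\sigma)$, with independent centred terms
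\[
Y_l=\sum_{j\ge1}a_{j^2l}\cos\Big(2\pi j\vartheta_l-\frac{3\pi}4\Big),\qquad
a_\nu=\frac{r_2(\nu)}{\nu^{3/4}}\big[1-\varphi(2\pi\sigma\sqrt\nu)^2\big].
\]
The bracket is at least $\frac12$ for $\nu\ge C/\sigma^2$, and $r_2^2\ge r_2$. For small $\sigma$, this gives
\[
s(\sigma)^2:=\E Y^2=\tfrac12\sum_\nu a_\nu^2\ge c\sum_{z\in\Z^2,\ |z|\ge C/\sigma}|z|^{-3}\ge c\sigma .
\]
The bracket is also at most $C(\sigma^2\nu)^e$ for every exponent $e\in[0,1]$. Taking $e=0.2$ and $e=0.4$ respectively,
\[
\sup|Y_l|\le C\sigma^{0.4}\sum_j(j^2l)^{-0.54}\le C\sigma^{0.4}l^{-0.54},\qquad
\E Y_l^2\le C\sigma^{1.6}\sum_j(j^2l)^{-0.68}\le C\sigma^{1.6}.
\]
Thus $\sum_l\E Y_l^4\le C\sigma^{2.4}=o(s^4)$. By Lyapunov's central limit theorem, $Y/s$ tends in law to a standard Gaussian as $\sigma\to0$. In particular, the event $\limsup_iY(\sigma_i)/s(\sigma_i)\ge1$ has positive probability.

For each fixed $l$ we have $\sum_i\E Y_l(\sigma_i)^2/s(\sigma_i)^2\le C\sum_i\sigma_i^{0.6}<\infty$. Hence $Y_l(\sigma_i)/s(\sigma_i)\to0$ almost surely. Up to a null set, the event above is therefore a tail event, and Kolmogorov's zero-one law gives it probability one. In the same way, $\liminf_iY(\sigma_i)/s(\sigma_i)\le-1$ almost surely. So $Y(\sigma_i)$ takes both signs infinitely often, as required.

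\end{document}
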